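\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\DeclareMathOperator{\pack}{pack}
\DeclareMathOperator{\disj}{disj}
\DeclareMathOperator{\acc}{acc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\title{Infants change buses: counting paths and packings of linear size faster than meet in the middle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that several companies hire crews in a town of $n$ people. Each company has a list of acceptable crews, nobody can be hired twice, and we want to count the outcomes in which $k$ people get a job. This is the problem of counting set packings. Bj\"orklund, Husfeldt, Kaski, and Koivisto showed in 2009 that packings, and also paths, can be counted in time about $\binom{n}{k/2}$ by meeting in the middle. The bound has since been improved when $k$ is much smaller than $n$. To our knowledge it has remained the best one when $k$ is a large constant fraction of~$n$.

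We show that for every $\gamma>0$ there is an $\varepsilon>0$ such that time $\binom{n}{k/2}^{1-\varepsilon}$ suffices, up to a polynomial factor, whenever $k\le(1-\gamma)n$. The algorithm is deterministic. It counts packings of sets of any size, paths, subgraphs of small treewidth, and multilinear monomials of arithmetic circuits. The proof uses a structure resembling the families with infants of Golovnev, Kulikov, and Mihajlin. We create this structure by inclusion-exclusion and then cut different terms of the resulting sum in different places.
\end{abstract}

\section{Introduction}
We study exact algorithms for three counting problems: counting paths on $k$ vertices in a graph on $n$ vertices, counting set packings that cover $k$ out of $n$ elements, and summing the coefficients of the multilinear monomials of degree $k$ of an arithmetic circuit in $n$ variables. Up to lower order factors, all three can be solved in time
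\[H(n,k)=\binom{n}{\lfloor k/2\rfloor}\,.\]
For paths and packings this is due to Bj\"orklund, Husfeldt, Kaski, and Koivisto~\cite{BHKK2009}; related bounds were found in~\cite{VW2009,KW2009}. For circuits it is due to Arvind, Chatterjee, Datta, and Mukhopadhyay~\cite{ACDM2019} and to Pratt~\cite{P2019}.

The bound $H(n,k)$ is known as the meet-in-the-middle barrier. The disjointness matrix of the $\lfloor k/2\rfloor$-subsets of an $n$-set has full rank over the rationals~\cite{G1966}, so one half of a solution cannot be summarized by fewer than $H(n,k)$ linear forms. Lower bounds of this type hold for evaluation in commutative algebras~\cite{KW2009} and for black-box algorithms~\cite{P2019}. For small $k$ the barrier was broken by Bj\"orklund, Kaski, and Kowalik~\cite{BKK2014}, who used fast matrix multiplication to get time $n^{0.455k+O(1)}$ for fixed~$k$. Curticapean, Dell, and Marx~\cite{CDM2017} count subgraphs with $k$ edges in time $k^{O(k)}n^{0.174k+o(k)}$. These results do not improve on $H(n,k)$ for, say, $k=0.9n$.

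The recent subexponential algorithms for satisfiability~\cite{A2026,O2026} have led to subexponential algorithms for detecting Hamiltonian cycles and covers by small sets~\cite{KKN2026,ELSX2026}. These discard most solutions in order to make the instance sparse, so they do not count. The subexponential counting algorithms for Hamiltonian paths discussed in~\cite{ELSX2026} need a sparse graph. Paths and packings can be counted approximately in time $O^*(2^k)$~\cite{K2026}.

We break the barrier for exact counting at every density $k/n$ bounded away from~$1$. Our approach has some resemblance to the method of Golovnev, Kulikov, and Mihajlin~\cite{GKM2014}. They look for a linear number of families in which an infant never travels without a relative. This excluded pattern gives a shorter encoding of the part of the universe occupied by the families. The rest of the universe is encoded as usual, and the result is an exponential saving. Their families come from the sparsity of an input graph.

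Our inputs are arbitrary, but we can describe our argument in their vocabulary. Seat the companies in two buses and apply inclusion-exclusion to a small part of the universe. Some terms have a short encoding at once. In all other terms, nearly every element used in the first bus (an infant) is also used in the second bus (its relative). This does not help yet, because each such family is split between the buses. Now let a $1/K$ fraction of each bus change places. About a $2/K$ fraction of the families are reunited and no longer need to be encoded. We pay only for the families in which both members have moved, and for a suitable exchange these form an $O(1/K^2)$ fraction. The suitable exchange depends on the solution being counted. The main technical step is an identity that distributes the count among $K$ exchanges without any error. It avoids the rank obstacle because it uses several cuts.

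Some ingredients have clear predecessors. The inclusion-exclusion formula is that of~\cite{BHKK2009}. Trading disjointness for overlaps, and evaluating different overlap patterns in different ways, is the idea behind~\cite{BKK2014,CDM2017}. Small sets are regrouped into balanced groups in a similar manner in~\cite{BKKN2025}. The decomposition of circuits that we use is classical~\cite{H1979,VSBR1983}.

Our results are as follows. In all of them $k\le(1-\gamma)n$, and both $\varepsilon>0$ and the hidden constants depend only on~$\gamma$.

For multilinear monomials of a circuit of size $s$, we obtain time $(sn)^{O(1)}H(n,k)^{1-\varepsilon}$ over any commutative ring (Theorem~\ref{thm:mlc}).

For a pattern graph with $k$ vertices and treewidth $w$, Fomin, Lokshtanov, Raman, Saurabh, and Rao~\cite{FLRSR2012} count occurrences in time $n^{O(w)}H(n,k)$. We count embeddings in time $n^{O(w)}H(n,k)^{1-\varepsilon}$ (Theorem~\ref{thm:sub}). This covers paths, cycles, and trees.

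For packings from a family $\mathcal F$, we obtain time $(|\mathcal F|n)^{O(1)}H(n,k)^{1-\varepsilon}$ (Theorem~\ref{thm:pack}). For sets of bounded size one can save time by ordering the sets, as Koivisto~\cite{K2009} did for partitions, but that saving disappears as the sets grow. Our $\varepsilon$ does not depend on their size.

The new range is that of linear $k$; for $k$ much smaller than $n$ we claim no improvement. Our constant $\varepsilon$ is small and tends to $0$ with $\gamma$. In particular, we do not settle the case $k=n$, which is the one relevant to the chromatic number and to general set cover.

\section{Notation}
We write $[n]=\{1,\dots,n\}$. For a statement $P$, the bracket $[P]$ equals $1$ if $P$ holds and $0$ otherwise. The family of $d$-subsets of $U$ is $\binom Ud$. For real $x$, let $\binom{n}{\le x}=\sum_{i\le x}\binom ni$. We put
\[\disj(X_1,\dots,X_t)=[X_1,\dots,X_t\text{ are pairwise disjoint}]\,,\]
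and the symbol $\sqcup$ asserts that a union is disjoint. We also use the functions
\[\lambda(n,k)=\ln\frac{en}{k}\ge1\qquad\text{and}\qquad\psi(\delta)=\delta\ln\frac e\delta\,.\]

A constant $0<\gamma<1$ is fixed from now on, and $\kappa=\gamma/2$. The notation $O^*$ hides a polynomial in the size of the universe whose degree may depend on~$\gamma$. Weights belong to a commutative ring with unity, and a ring operation counts as one step. When we count combinatorial objects, the ring is $\mathbb Z/2^N\mathbb Z$ with $N$ polynomial and larger than the bit length of the answer. The bounds then hold for bit operations too.

\section{Toolkit}
We first recall the standard tools. We then state the identity for infants, the decomposition of disjointness that it yields, and the algorithm. The proofs are collected in Section~\ref{sec:proofs}.

\subsection{Meet in the middle}
The algorithm of~\cite{BHKK2009} rests on the formula
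\begin{equation}\label{eq:ie}
[M\cap M'=\emptyset]=\sum_J(-1)^{|J|}[J\subseteq M][J\subseteq M']
\end{equation}
and on the following consequence of it.

\begin{lemma}[\cite{BHKK2009}]\label{lm:halves}
Given tables $u$ on $\binom Up$ and $v$ on $\binom Uq$, the sum of $u(M)v(M')$ over all disjoint pairs $M,M'$ can be computed in time $O^*\bigl(\binom{|U|}{\le\max(p,q)}\bigr)$.
\end{lemma}

All running times will be estimated with the next lemma. Its second part is where we need $k/n$ to stay away from~$1$.

\begin{lemma}\label{lm:binom}
Let $1\le k\le(1-\gamma)n$ and $\lambda=\lambda(n,k)$. Then
\begin{enumerate}
\item $\binom{n}{\le\delta k}\le e^{\psi(\delta)k\lambda}$ for all $0<\delta\le1$;
\item $\binom{n}{\le k/2-x+y}=O^*\bigl(H(n,k)\,e^{\lambda(y-\kappa x)}\bigr)$ for all $x,y\ge0$;
\item $H(n,k)\le e^{k\lambda}$ and $e^{k\lambda/3}=O^*(H(n,k))$.
\end{enumerate}
\end{lemma}

\subsection{Packing problems and families with infants}

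\begin{definition}[packing problem]
An instance of the \emph{$(n,k)$-packing problem} consists of tables $f_1,\dots,f_t$, where $f_i$ assigns a weight to each set in $\binom{[n]}{d_i}$, all $d_i\ge1$, and $d_1+\dots+d_t=k$. We call $d_i$ the \emph{degree} of~$f_i$. The task is to compute
\[\pack(f_1,\dots,f_t)=\sum_{F_1,\dots,F_t}\disj(F_1,\dots,F_t)\prod_{i=1}^tf_i(F_i)\,.\]
\end{definition}

\begin{definition}[accompanied infants]
For subsets $A,B,C_1,\dots,C_K$ of a set $Z$, let
\[\acc(A,B,C_1,\dots,C_K)=[A\sqcup B=C_1\sqcup\dots\sqcup C_K]\,.\]
\end{definition}

Think of each element of $Z$ as a family. An occurrence of the element in $A$ or $B$ is an infant, and an occurrence in some $C_i$ is a relative. The condition says that every family either stays at home or sends one infant and one relative. Initially $A,B$ are in the first bus and $C_1,\dots,C_K$ are in the second. In each term of the following identity, $B$ has changed places with some~$C_j$.

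\begin{lemma}\label{lm:infants}
Fix $K$, and let $b\le|Z|$ be a non-negative integer. Let $\mathcal E$ be the set of vectors $\mathbf e\in\mathbb Z_{\ge0}^K$ with $e_1+\dots+e_K\le2b$. For $\mathbf e\in\mathcal E$, let $j=j(\mathbf e)$ be the first index of a smallest entry, so that $e_j\le2b/K$. There are integer-valued functions $R_{\mathbf e,D,T,T'}$, computable in time polynomial in $|Z|$, such that whenever $|B|\le b$,
\begin{multline}\label{eq:infants}
\acc(A,B,C_1,\dots,C_K)=\\
\sum_{\mathbf e\in\mathcal E}\ \sum_{D,T,T'}[A\setminus C_j=D]\,[C_j\setminus A=T]\,[T'\subseteq A\cap C_j]\cdot R_{\mathbf e,D,T,T'}\bigl(B,(C_i)_{i\ne j}\bigr)\,.
\end{multline}
The inner sum is over pairwise disjoint $D,T,T'\subseteq Z$ with $|T|+|T'|=e_j$.
\end{lemma}

Note that a nonzero term of~\eqref{eq:infants} satisfies
\begin{equation}\label{eq:D}
|D|=|A|-|C_j|+|T|\,.
\end{equation}
So $D$ is smaller than $A\cup B$ by about $|B|+|C_j|$, while $T$ and $T'$ are much smaller than this difference.

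\begin{definition}[balanced product]
A function of $2K$ sets $X_1,\dots,X_{2K}$ is a \emph{balanced product} if it has the form $L\bigl((X_g)_{g\in S}\bigr)\cdot R\bigl((X_g)_{g\notin S}\bigr)$, where $S\subseteq[2K]$, $|S|=K$, and $L,R$ are integer-valued.
\end{definition}

\begin{theorem}\label{thm:decomp}
There is an integer $K=K(\gamma)$ such that the following holds with $\beta=\kappa/K^2$. Let $|Z|=z$ and $1\le h\le(1-\gamma)z$. Let $h_1,\dots,h_{2K}$ be integers with sum $h$ and with $|h_g-h/(2K)|\le h/K^3$ for all~$g$. Then on $\binom Z{h_1}\times\dots\times\binom Z{h_{2K}}$ the function $\disj$ is a sum of
\[O^*\Bigl(H(z,h)\,e^{-\beta h\lambda(z,h)}\Bigr)\]
balanced products. Descriptions of these products can be listed within the same time bound, and each factor can be evaluated from its description in time polynomial in~$z$.
\end{theorem}

As in~\cite{GKM2014}, a short encoding of a small part of the universe speeds up the whole computation. The next theorem is the main technical result, and the applications use it as a black box.

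\begin{theorem}\label{thm:main}
There are $\eta>0$ and $0<\varepsilon\le1/2$, depending only on $\gamma$, such that for $k\le(1-\gamma)n$ the $(n,k)$-packing problem with all degrees at most $\eta k$ can be solved deterministically in time $O^*(H(n,k)^{1-\varepsilon})$. Moreover,
\begin{equation}\label{eq:small}
\binom{n}{\le\eta k}^2=O^*\bigl(H(n,k)^{1/2}\bigr)\,.
\end{equation}
\end{theorem}

\subsection{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lm:halves}]
By~\eqref{eq:ie}, the sum equals $\sum_J(-1)^{|J|}\hat u(J)\hat v(J)$, where $\hat u(J)=\sum_{M\supseteq J}u(M)$ and $\hat v$ is defined likewise. To compute $\hat u$, extend $u$ by zeros to all sets of size at most~$p$. Then, for each $x\in U$ in turn, add the entry at $J\cup\{x\}$ to the entry at $J$ for all $J\not\ni x$ with $|J|<p$. Compute $\hat v$ in the same way.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:binom}]
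The first part follows from the standard bound $\binom n{\le x}\le(en/x)^x$ for $0<x\le n$, since $\lambda+\ln(1/\delta)\le\lambda\ln(e/\delta)$.

Let $m=\lfloor k/2\rfloor$. As $\ln(n/k)\ge\gamma$, we have $\ln(n/k)\ge\frac{\gamma}{1+\gamma}\lambda\ge\kappa\lambda$. Therefore
\[\frac{\binom n{i-1}}{\binom ni}=\frac{i}{n-i+1}\le\frac kn\le e^{-\kappa\lambda}\quad(1\le i\le m),\qquad
\frac{\binom n{i+1}}{\binom ni}\le\frac{2n}k\le e^{\lambda}\quad(m\le i<n).\]
If $i\le k/2-x+y$, then $i-m\le y-x+1/2$. For either sign of $i-m$ we get $\binom ni\le\binom nm e^{\lambda(y-\kappa x+1/2)}$. Summing over $i$ and using $e^\lambda\le en$ proves the second part.

For the third part, the upper bound is the first part with $\delta=1/2$. For the lower bound, $\binom nm\ge(2n/k)^m\ge e^{m\lambda\ln2}$, and $(\ln2)/2>1/3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:infants}]
Take variables $\mathsf a,\mathsf b,\mathsf c_1,\dots,\mathsf c_K$ and associate with each $v\in Z$ the monomial
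\[\pi_v=\mathsf a^{[v\in A]}\,\mathsf b^{[v\in B]}\prod_{i=1}^K\mathsf c_i^{[v\in C_i]}\,.\]
Consider the following multilinear polynomial in these variables, with coefficients in $\mathbb Z[\tau_1,\dots,\tau_K]$:
\[\Phi=1+\mathsf a\sum_i\mathsf c_i+\mathsf b\sum_i\tau_i\mathsf c_i+\mathsf a\mathsf b\sum_{i<l}(\tau_i+\tau_l-2\tau_i\tau_l)\,\mathsf c_i\mathsf c_l\,.\]
Let $W(\tau)$ be the product, over $v\in Z$, of the coefficient of $\pi_v$ in~$\Phi$.

At $\tau=(1,\dots,1)$ we have $\Phi=1+(\mathsf a+\mathsf b)\sum_i\mathsf c_i$, so $W(1,\dots,1)=\acc(A,B,C_1,\dots,C_K)$. The coefficient of $\pi_v$ is constant if $v\notin B$ and has degree at most $2$ if $v\in B$. Thus $\deg W\le2b$, and
\begin{equation}\label{eq:coeffs}
\acc(A,B,C_1,\dots,C_K)=\sum_{\mathbf e\in\mathcal E}\bigl(\text{the coefficient of $\tau^{\mathbf e}$ in $W$}\bigr)\,.
\end{equation}

Fix $\mathbf e$ and $j=j(\mathbf e)$. We claim that
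\begin{equation}\label{eq:four}
\Phi=(1+\mathsf a\mathsf c_j)\,\rho_0+\mathsf a\,\rho_1+\mathsf c_j\,\rho_2+\mathsf a\mathsf c_j\,\rho_3\,,
\end{equation}
where, with all summation indices different from $j$,
\begin{align*}
\rho_0&=1+\mathsf b\sum_i\tau_i\mathsf c_i\,,&
\rho_1&=\sum_i\mathsf c_i+\mathsf b\sum_{i<l}(\tau_i+\tau_l-2\tau_i\tau_l)\,\mathsf c_i\mathsf c_l\,,\\
\rho_2&=\tau_j\mathsf b\,,&
\rho_3&=\tau_j\mathsf b\sum_i(1-2\tau_i)\,\mathsf c_i\,.
\end{align*}
Indeed, on the right of~\eqref{eq:four} the monomial $\mathsf a\mathsf b\mathsf c_i\mathsf c_j$ has coefficient $\tau_i+\tau_j(1-2\tau_i)$, as required. Every other monomial occurs there at most once, with the same coefficient as in~$\Phi$.

The polynomials $\rho_0,\dots,\rho_3$ do not contain $\mathsf a$ or~$\mathsf c_j$. Write $\pi_v=\pi_v'\pi_v''$, where $\pi_v'$ collects the variables $\mathsf a$ and~$\mathsf c_j$. The coefficient of $\pi_v$ in a summand of~\eqref{eq:four} is then the coefficient of $\pi_v'$ in its first factor times the coefficient of $\pi_v''$ in its second factor.

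Expand $W$ by choosing one of the four summands for each~$v$. Let $D$, $T$, and $T'$ be the sets of elements that choose the summands with $\rho_1$, $\rho_2$, and $\rho_3$, respectively. The product of the coefficients in the first factors is
\[[A\setminus C_j=D]\,[C_j\setminus A=T]\,[T'\subseteq A\cap C_j]\,.\]
The product of the coefficients in the second factors is a polynomial in $\tau$ determined by $D,T,T'$, $B$, and $(C_i)_{i\ne j}$. Define $R_{\mathbf e,D,T,T'}$ to be its coefficient at $\tau^{\mathbf e}$. Every monomial of this polynomial has degree exactly $|T|+|T'|$ in $\tau_j$, so only choices with $|T|+|T'|=e_j$ contribute. Substituting into~\eqref{eq:coeffs} gives~\eqref{eq:infants}. Finally, a product of $|Z|$ polynomials of degree at most $2$ in a constant number of variables can be expanded in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
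Let $\lambda=\lambda(z,h)$ and $\delta=1/K^2$. Choose $K\ge10$ so that
\begin{equation}\label{eq:K}
3\psi(2\delta)+2\delta\ln(4K)\le\frac{\kappa}{4K}\,.
\end{equation}
This is possible because the left side is $O(K^{-2}\ln K)$. Put
\[B=X_1,\qquad A=X_2\cup\dots\cup X_K,\qquad C_i=X_{K+i},\qquad C=C_1\cup\dots\cup C_K\,.\]
Let $h'=h_1+\dots+h_K$ and $h''=h-h'$. Both are at most $h/2+\delta h$. By~\eqref{eq:ie},
\begin{equation}\label{eq:start}
\disj(X_1,\dots,X_{2K})=\sum_{J\subseteq Z}(-1)^{|J|}\disj(X_1,\dots,X_K)[J\subseteq A\cup B]\cdot\disj(C_1,\dots,C_K)[J\subseteq C]\,.
\end{equation}

\emph{Small sets $J$.} Each term of~\eqref{eq:start} is a balanced product. We keep the terms with $|J|\le h/2-\delta h$ as they are. By Lemma~\ref{lm:binom} there are $O^*(H(z,h)e^{-\kappa\delta h\lambda})$ of them, and $\kappa\delta=\beta$.

\emph{Large sets $J$.} We index the other terms by the elements that lie outside~$J$. A \emph{label} is a tuple $(P_A,P_B,Q_1,\dots,Q_K)$ of subsets of $Z$ such that the unions $P=P_A\sqcup P_B$ and $Q=Q_1\sqcup\dots\sqcup Q_K$ are disjoint unions and
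\[h'-|P|=h''-|Q|>h/2-\delta h\,.\]
The sets $P$ and $Q$ may intersect each other, and each has size at most $2\delta h$. Given a label, write $X^\circ=X\setminus(P\cup Q)$. We claim that the terms of~\eqref{eq:start} with $|J|>h/2-\delta h$ add up to
\begin{multline}\label{eq:large}
\sum_{\text{labels}}(-1)^{h'-|P|}\disj(X_2,\dots,X_K)\,[A\cap(P\cup Q)=P_A]\,[B\cap(P\cup Q)=P_B]\\
\times\prod_{i=1}^K[C_i\cap(P\cup Q)=Q_i]\cdot\acc(A^\circ,B^\circ,C_1^\circ,\dots,C_K^\circ)\,.
\end{multline}
To see this, fix $X_1,\dots,X_{2K}$. If a large $J$ gives a nonzero term of~\eqref{eq:start}, set $P_A=A\setminus J$, $P_B=B\setminus J$, and $Q_i=C_i\setminus J$. This is a label. We have $X^\circ=X\cap J$ for each $X\in\{A,B,C_1,\dots,C_K\}$, so the term of this label in~\eqref{eq:large} is $(-1)^{|J|}$. Conversely, suppose that a label gives a nonzero term, and set $J=A^\circ\sqcup B^\circ=C_1^\circ\sqcup\dots\sqcup C_K^\circ$. Then $A=A^\circ\sqcup P_A$ and $B=B^\circ\sqcup P_B$ are disjoint, and so are the sets $C_i=C_i^\circ\sqcup Q_i$. Hence $J$ gives a nonzero term of~\eqref{eq:start}, and $|J|=h'-|P|$ is large. The two maps are inverse to each other, which proves the claim.

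Now expand the last factor of~\eqref{eq:large} by Lemma~\ref{lm:infants} with $b=h_1$. Each resulting term is a function of $X_2,\dots,X_K,C_j$ times a function of $B$ and $(C_i)_{i\ne j}$. It is therefore a balanced product with $S=\{2,\dots,K\}\cup\{K+j\}$.

\emph{The number of terms.} Since $h_1\le h/K$, we have $|T|+|T'|=e_j\le2\delta h$. In a nonzero term,
\[|A^\circ|\le(K-1)\Bigl(\frac h{2K}+\frac h{K^3}\Bigr)\qquad\text{and}\qquad|C_j^\circ|\ge\frac h{2K}-\frac h{K^3}-2\delta h\,.\]
By~\eqref{eq:D} and $K\ge10$,
\[|D|\le\frac h2-\frac hK+\frac{5h}{K^2}\le\frac h2-\frac h{2K}\,.\]
Terms with a larger $D$ vanish identically, and we omit them. By Lemma~\ref{lm:binom}, this leaves $O^*(H(z,h)e^{-\kappa h\lambda/(2K)})$ choices of~$D$. There are polynomially many choices of~$\mathbf e$. The label and the pair $(T,T')$ are given by three sets of size at most $2\delta h$, divided into $2$, $K$, and $2$ parts. By Lemma~\ref{lm:binom} and~\eqref{eq:K}, the number of choices for them is at most
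\[\binom{z}{\le2\delta h}^3(4K)^{2\delta h}\le e^{\kappa h\lambda/(4K)}\,.\]
So the large sets contribute $O^*(H(z,h)e^{-\kappa h\lambda/(4K)})$ balanced products, and $\kappa/(4K)\ge\beta$.

Every product is described by the sets and the vector that index it. These can be listed directly within the stated time. Its factors consist of a sign, brackets, and a function from Lemma~\ref{lm:infants}, so they can be evaluated in polynomial time.
\end{proof}

\begin{remark}
The exchange gains order $1/K$ in the exponent and costs order $K^{-2}\ln K$. For $h=z$ the binomial coefficients are flat around $h/2$, and the gain is only of order $K^{-2}$. This is why the argument does not reach $k=n$.
\end{remark}

To apply Theorem~\ref{thm:decomp} we need groups of almost equal size. They come from a standard rounding argument.

\begin{lemma}\label{lm:groups}
Any finite list of vectors in $[0,d]^2$ can be divided into $2K$ groups so that, in both coordinates, the sum of each group is within $4Kd$ of a $1/(2K)$ fraction of the total.
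\end{lemma}

\begin{proof}
Suppose there are $t$ vectors. Consider the fractional assignments of the vectors to the groups under which every group gets exactly a $1/(2K)$ fraction of the total. They form a nonempty polytope defined by non-negativity and $t+4K$ equations. A vertex of this polytope has at most $t+4K$ positive coordinates, so it splits at most $4K$ vectors between groups. Assign each of these vectors to an arbitrary group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K$ and $\beta$ from Theorem~\ref{thm:decomp} and let $\lambda=\lambda(n,k)$. For an integer $\ell$, put $\zeta=1/\ell$, $\eta=\zeta^2$, and $\theta=4K^2\eta$. Choose $\ell$ so large that
\begin{equation}\label{eq:params}
8K^4\zeta\le1,\qquad\zeta+\theta\le\frac14,\qquad8\zeta\ln\frac{3e}{\eta^2}\le\kappa,\qquad\theta+\eta+\psi(\eta)\le\frac{\beta\zeta}4\le\frac1{12}\,.
\end{equation}
Set $\varepsilon=\beta\zeta/4$. Since $\psi(\eta)\le1/12$, Lemma~\ref{lm:binom} gives~\eqref{eq:small}. We assume that $k\ge2\ell$, as otherwise exhaustive search takes polynomial time.

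\emph{Step 1: a constant number of tables.} While there are two tables $f,f'$ of degree at most $\eta k/2$, replace them by the table $F\mapsto\sum_{F'\sqcup F''=F}f(F')f'(F'')$. This preserves the answer, and by~\eqref{eq:small} it fits in the time bound. Afterwards $t\le2/\eta+1\le3/\eta$, and all degrees are still at most~$\eta k$.

\emph{Step 2: choosing $Z$.} Let $k_r=\lfloor rk/\ell\rfloor$ for $0\le r\le\ell$. Consider pairwise disjoint sets $F_1,\dots,F_t$ of sizes $d_1,\dots,d_t$. For $0<r<\ell$, let $p_r$ be the $k_r$-th smallest element of their union, and put $p_0=0$, $p_\ell=n$. The intervals $I_r=(p_{r-1},p_r]$ partition~$[n]$. The \emph{profile} of $(F_1,\dots,F_t)$ consists of the points $p_1,\dots,p_{\ell-1}$, the index of the set that contains each of these points, and all the numbers $|F_i\cap I_r|$.

There are polynomially many profiles, and we compute the contribution of each separately. Once a profile is fixed, with its numbers for $I_r$ adding up to $k_r-k_{r-1}$, a disjoint tuple has this profile exactly when each $F_i$ has the prescribed intersection sizes and contains the prescribed points. So it is enough to set each $f_i$ to zero on the sets that violate its own conditions.

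Some $r$ satisfies $(k_r-k_{r-1})/|I_r|\le k/n$. Let $Z=I_r$, $z=|Z|$, and $h=k_r-k_{r-1}$. Then
\begin{equation}\label{eq:Z}
h\le(1-\gamma)z,\qquad\lambda(z,h)\ge\lambda,\qquad\zeta k/2\le h\le2\zeta k\,.
\end{equation}
The profile fixes the numbers $a_i=|F_i\cap Z|$ and $b_i=|F_i\setminus Z|$. We call $Y_i=F_i\cap Z$ the \emph{trace} of~$F_i$.

\emph{Step 3: the short encoding on $Z$.} Apply Lemma~\ref{lm:groups} to the vectors $(a_i,b_i)$ with $d=\eta k$. As $t$ is bounded, the groups can be found by exhaustive search. Let $h_g$ be the sum of the $a_i$ in group~$g$. By~\eqref{eq:params} and~\eqref{eq:Z},
\[|h_g-h/(2K)|\le4K\eta k\le h/K^3\,.\]
Let $X_g$ be the union of the traces in group~$g$. All traces are pairwise disjoint if and only if they are so inside every group and $\disj(X_1,\dots,X_{2K})=1$. The first condition ensures that $|X_g|=h_g$. We apply Theorem~\ref{thm:decomp} to the second condition, and define a factor to be zero when the first condition fails in one of its groups. This expresses $\disj(Y_1,\dots,Y_t)$ as a sum of
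\begin{equation}\label{eq:N}
O^*\bigl(H(z,h)\,e^{-\beta\zeta k\lambda/2}\bigr)
\end{equation}
products $L((Y_i)_{i\in S})\cdot R((Y_i)_{i\notin S})$. Here $S\subseteq[t]$ is a union of $K$ groups and depends on the product. The number $b_S=\sum_{i\in S}b_i$ satisfies
\begin{equation}\label{eq:bS}
\Bigl|b_S-\frac{k-h}2\Bigr|\le\theta k,\qquad\text{and hence}\qquad b_S\ge k/4\,.
\end{equation}
The same holds for the complement of~$S$.

\emph{Step 4: the usual encoding outside $Z$.} Fix one product. For $M\subseteq[n]\setminus Z$ with $|M|=b_S$, let
\[u(M)=\sum L\bigl((Y_i)_{i\in S}\bigr)\prod_{i\in S}f_i(Y_i\cup V_i)\,,\]
where the sum is over all $Y_i\in\binom Z{a_i}$ and all partitions $M=\bigsqcup_{i\in S}V_i$ with $|V_i|=b_i$. Define $v$ in the same way from $R$ and the complement of~$S$. The product contributes $\sum_{M\cap M'=\emptyset}u(M)v(M')$ to the answer. Given $u$ and $v$, we compute this sum by Lemma~\ref{lm:halves}.

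We show how to compute $u$; the table $v$ is treated symmetrically. Renumber so that $S=[p]$ and $a_1/d_1\ge\dots\ge a_p/d_p$. We use dynamic programming in which a state records the traces of the sets that have \emph{not yet} been processed:
\begin{align*}
u_0(Y_1,\dots,Y_p;\emptyset)&=L(Y_1,\dots,Y_p)\,,\\
u_q(Y_{q+1},\dots,Y_p;M)&=\sum_{Y_q\in\binom Z{a_q}}\ \sum_{V\in\binom M{b_q}}f_q(Y_q\cup V)\,u_{q-1}(Y_q,\dots,Y_p;M\setminus V)\,.
\end{align*}
In the second line $M\subseteq[n]\setminus Z$ has size $b_1+\dots+b_q$. Then $u=u_p$. Each entry is a sum of at most $\binom n{\le\eta k}\le e^{\psi(\eta)k\lambda}$ terms.

\emph{Step 5: the running time.} Fix $0\le q\le p$ and let $x=a_{q+1}+\dots+a_p$ and $y=b_{q+1}+\dots+b_p$. By the chosen order, together with~\eqref{eq:Z} and~\eqref{eq:bS},
\[x\le\frac{a_1+\dots+a_p}{b_S}\,y\le\frac{h}{k/4}\,y\le8\zeta y\,.\]
The number of tuples $(Y_{q+1},\dots,Y_p)$ is at most $\binom{tn}x$. For any $\xi>0$ this is at most $(1+\xi)^{tn}\xi^{-x}$. We take $\xi=\eta k/(tn)$ and use $t\le3/\eta$ and~\eqref{eq:params}:
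\begin{equation}\label{eq:traces}
\binom{tn}x\le e^{\eta k}\Bigl(\frac{3n}{\eta^2k}\Bigr)^x\le\exp\Bigl(\eta k+x\lambda\ln\frac{3e}{\eta^2}\Bigr)\le e^{\lambda(\eta k+\kappa y)}\,.
\end{equation}
The number of sets $M$ is at most $\binom{n-z}{\le b_S-y}$. A subset of $Z$ and a subset of $[n]\setminus Z$ are determined by their union. So~\eqref{eq:bS} and Lemma~\ref{lm:binom} give
\begin{equation}\label{eq:outside}
H(z,h)\binom{n-z}{\le b_S-y}\le\binom n{\le k/2-y+\theta k}=O^*\bigl(H(n,k)\,e^{\lambda(\theta k-\kappa y)}\bigr)\,.
\end{equation}
In the product of~\eqref{eq:traces} and~\eqref{eq:outside} the terms with $y$ cancel. Thus all tables $u_q$ are computed in time
\[O^*\Bigl(\frac{H(n,k)}{H(z,h)}\,e^{(\theta+\eta+\psi(\eta))k\lambda}\Bigr)\,.\]
By~\eqref{eq:outside} with $y=0$, this bound also covers the call to Lemma~\ref{lm:halves}. We multiply it by the number of products~\eqref{eq:N} and by the number of profiles. By~\eqref{eq:params}, the total time is $O^*(H(n,k)e^{-\varepsilon k\lambda})$. This is $O^*(H(n,k)^{1-\varepsilon})$ because $H(n,k)\le e^{k\lambda}$.
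\end{proof}

\section{Properties of arithmetic circuits}
An arithmetic circuit has variables and ring constants as inputs, and addition and multiplication gates of fan-in two. The following lemma is a form of the depth reduction of Hyafil~\cite{H1979} and of Valiant, Skyum, Berkowitz, and Rackoff~\cite{VSBR1983}. We include the short proof of the version that we need.

\begin{lemma}\label{lm:circuit}
Let $\eta>0$ be a constant and $k\ge1/\eta$. Given a circuit of size $s$ for a polynomial $P$, one can write the homogeneous part of $P$ of degree $k$ as a sum of products $P_1\cdots P_t$ in time $(sk)^{O(1)}$. In each product the factors are given by circuits and are homogeneous, and their degrees are at most $\eta k$ and add up to~$k$.
\end{lemma}

\begin{proof}
Consider a homogeneous polynomial of degree $d\ge2$ given by a circuit. We show how to write it, in polynomial time, as a sum of products of three homogeneous polynomials of degree at most $d/2$. It then suffices to extract the part of $P$ of degree $k$ and to apply this step, for $\lceil\log_2(1/\eta)\rceil$ rounds, to every factor of degree greater than~$\eta k$.

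Split each gate into its homogeneous components of degrees $0,\dots,d$. This increases the size by a factor $O(d^2)$. Now every gate has a formal degree at most $d$, the children of an addition gate have the degree of that gate, and the degrees of the children of a multiplication gate add up to its degree.

Call a gate \emph{high} if its degree exceeds $d/2$. Inputs are not high, and a gate that is not high does not depend on any high gate. Let $\mathcal G$ be the set of high multiplication gates with no high child. Every other high gate is a sum of two high gates, or a product of a high gate and a gate that is not high. By induction, every high gate $g$ computes $\sum_{w\in\mathcal G}Q_{g,w}\,w'w''$. Here $w'$ and $w''$ are the polynomials at the children of $w$, and $Q_{g,w}$ is what $g$ computes when $w$ is replaced by $1$ and the other gates of $\mathcal G$ by~$0$. The same induction shows that $Q_{g,w}$ is zero or homogeneous of degree $\deg g-\deg w<d/2$. Taking $g$ to be the output gate gives the required sum.
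\end{proof}

\section{Counting multilinear monomials}

\begin{theorem}\label{thm:mlc}
For every $\gamma>0$ there is an $\varepsilon>0$ with the following property. Given an arithmetic circuit of size $s$ in $n$ variables over a commutative ring and an integer $1\le k\le(1-\gamma)n$, the sum of the coefficients of its multilinear monomials of degree $k$ can be computed deterministically in time $(sn)^{O(1)}H(n,k)^{1-\varepsilon}$.
\end{theorem}

\begin{proof}
Take $\eta$ and $\varepsilon$ from Theorem~\ref{thm:main}. For any $d$, all multilinear coefficients of degree at most $d$ of a circuit can be computed gate by gate, discarding the monomials that contain a square or have degree greater than~$d$. This takes time $O^*\bigl(\binom n{\le d}^2\bigr)$ per gate. If $k<1/\eta$, this already solves the problem in polynomial time.

Otherwise apply Lemma~\ref{lm:circuit} and treat each product $P_1\cdots P_t$ separately. Factors of degree zero are scalars and can be pulled out. For each remaining factor, let $f_i(F)$ be the coefficient of $\prod_{v\in F}x_v$ in~$P_i$. By~\eqref{eq:small}, these tables can be computed within the time bound. The sum of the multilinear coefficients of $P_1\cdots P_t$ is $\pack(f_1,\dots,f_t)$, and Theorem~\ref{thm:main} computes it.
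\end{proof}

\section{Counting paths and other subgraphs}
An \emph{embedding} of a graph $F$ into a graph $G$ is an injective map $V(F)\to V(G)$ that sends edges to edges. The graphs may be directed or undirected. The reduction below, through the homomorphism polynomial, is standard; see~\cite{FLRSR2012}.

\begin{theorem}\label{thm:sub}
For every $\gamma>0$ there is an $\varepsilon>0$ with the following property. Let $G$ have $n$ vertices, and let $F$ have $k\le(1-\gamma)n$ vertices and be given with a tree decomposition of width $w\ge1$. Then the embeddings of $F$ into $G$ can be counted deterministically in time $n^{O(w)}H(n,k)^{1-\varepsilon}$.
\end{theorem}

\begin{proof}
Let $V(G)=[n]$ and $P=\sum_\varphi\prod_{u\in V(F)}x_{\varphi(u)}$, where $\varphi$ ranges over the homomorphisms from $F$ to~$G$. A homomorphism contributes a multilinear monomial exactly when it is injective. By Theorem~\ref{thm:mlc}, it is enough to construct a circuit of size $n^{O(w)}$ for~$P$.

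Make the decomposition nice, with empty bags at the root and at the leaves. For each node $\nu$ and each map $\varphi$ from its bag to $[n]$, define $P_{\nu,\varphi}$ as follows. At a leaf it is~$1$. At a join node it is the product of the values for $\varphi$ at the two children. If $\nu$ introduces $u$, it is the value at the child for the restriction of $\varphi$, provided that $\varphi$ preserves all edges between $u$ and the bag, and it is $0$ otherwise. If $\nu$ forgets $u$ and has child $\nu'$, then
\[P_{\nu,\varphi}=\sum_{v\in[n]}x_v\,P_{\nu',\varphi\cup\{u\mapsto v\}}\,.\]
Every edge of $F$ is checked at some node, and every vertex is forgotten exactly once. Hence the value at the root is~$P$.
\end{proof}

Paths and cycles have treewidth at most $2$, and their numbers of automorphisms are known. This gives the following.

\begin{corollary}
For every $0<\alpha<1$ there is an $\varepsilon'>0$ such that the paths, and also the cycles, on $k=\lfloor\alpha n\rfloor$ vertices of an arbitrary $n$-vertex graph or digraph can be counted in time $O\bigl(2^{-\varepsilon'n}\binom n{\lfloor k/2\rfloor}\bigr)$.
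\end{corollary}

For linear $k$, the saving in Theorem~\ref{thm:sub} remains exponential whenever $w=o(n/\log n)$. This includes all planar patterns.

\section{Counting set packings}

\begin{theorem}\label{thm:pack}
For every $\gamma>0$ there is an $\varepsilon>0$ with the following property. Let $\mathcal F$ be a family of nonempty subsets of $[n]$ of arbitrary sizes, and let $1\le r\le k\le(1-\gamma)n$. The subfamilies of $\mathcal F$ that consist of $r$ pairwise disjoint sets and cover exactly $k$ elements can be counted deterministically in time $(|\mathcal F|n)^{O(1)}H(n,k)^{1-\varepsilon}$.
\end{theorem}

\begin{proof}
Let $\mathcal F=\{F_1,\dots,F_N\}$. Put $P_{i,0}=1$ for $i\ge0$ and $P_{0,j}=0$ for $j\ge1$. For $i,j\ge1$, let
\[P_{i,j}=P_{i-1,j}+P_{i-1,j-1}\prod_{v\in F_i}x_v\,.\]
This is a circuit of size $O(Nn)$ for $P_{N,r}$. Each subfamily of $r$ sets contributes one monomial to $P_{N,r}$. That monomial is multilinear of degree $k$ exactly when the sets are pairwise disjoint and cover $k$ elements. The claim now follows from Theorem~\ref{thm:mlc}.
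\end{proof}

For linear $k$ the saving is exponential as long as $|\mathcal F|=2^{o(n)}$. In particular, it is exponential for every family whose sets have size $o(n)$.

\end{document}
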